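# Sharp total variation exponents for polynomial random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider nondegenerate $\mathbb R^k$-valued polynomials of degree $d$ in Gaussian or log-concave random vectors, and put $M=k(d-1)$. We study the optimal dimension-free exponent $\beta$ in $\mathrm d_{TV}\le C\,\mathrm d_{KR}^{\beta}$. For $k,d\ge2$ we construct examples showing $\beta\le 1/(M+1)$. We prove that this value is attained, with no logarithmic loss, for all planar vectors ($k=2$) and all quadratic vectors ($d=2$). The best previous exponent was $1/(M+2)$. In these cases we also show that the optimal Nikolskii–Besov exponent and the optimal exponent against the $L^2$ distance both equal $1/M$. For $k=1$ we show that the known exponent $1/(d+1)$ is optimal. The upper bounds rest on a rigidity theorem for maps whose Jacobian is close to the $M$-th power of an affine function.

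## 1. Introduction

Throughout, $d\ge2$ and $M=k(d-1)$. A *polynomial map* has components of degree at most $d$, and $\|\cdot\|$ denotes the largest modulus of a coefficient. For random vectors in $\mathbb R^k$ put
$$\mathrm d_r(Y,Z)=\sup_\varphi|\mathbb E\varphi(Y)-\mathbb E\varphi(Z)|,$$
where $\varphi\in C_c^\infty$ has all partial derivatives of orders $0,\dots,r$ bounded by $1$. Thus $\mathrm d_0=\mathrm d_{TV}$, and $\mathrm d_1$ is equivalent to the bounded Kantorovich–Rubinstein distance $\mathrm d_{KR}$.

For a vector $Y$ with components in the sum of the Wiener chaoses of orders at most $d$, with Malliavin matrix $\Gamma$, the usual nondegeneracy assumption is
$$\mathbb E\det\Gamma\ge a>0,\qquad \max_j\operatorname{Var}Y_j\le b.\tag{G}$$
More generally, let $\mathcal N_B$ be the class of vectors $Y=f(X)$, where $X$ is log-concave in some $\mathbb R^n$ and $f$ is a polynomial map, such that
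$$B^{-1}\|P\|\le\|P(Y-\mathbb EY)\|_2\le B\|P\|\quad\text{whenever }\deg P\le d^{k-1}.\tag{N}$$
By equivalence of moments of polynomials, the hypotheses of [KZ2] imply (N) for some $B$. So does (G); see §5.

### Previous results

For $k=1$, Nourdin and Poly [NP] proved $\mathrm d_{TV}\le C\mathrm d_{KR}^\beta$ with $\beta=1/(2d+1)$. Kosov [K1] obtained $\beta=1/(d+1)$ and the sharp Besov exponent $1/d$. He obtained the sharp $L^2$ exponent $1/d$ in [K2]. The known obstruction was $\beta\le1/d$.

For vectors, the first estimate is due to Nourdin, Nualart and Poly [NNP]. Bogachev, Kosov and Zelenov [BKZ] reached every $\beta<1/(4M+1)$. Kosov and Zhukova [KZ1] reached every $\beta<1/(2M+1)$, and every exponent below $1/(2M)$ against the $L^2$ distance. They noted that there was no clear candidate for the sharp exponent, and that all available obstructions were scalar.

The strongest result I know is their later paper [KZ2]. For log-concave measures it gives Besov regularity of order $1/(M+1)$ and $\beta=1/(M+2)$. It also proves $\mathbb P(Y\in A)\le C|A|^{1/(M+1)}$ and shows that this last exponent is sharp. One might therefore expect the other two exponents to be sharp as well. In general they are not.

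### New results

**Theorem 1.** Let $k,d\ge2$. Put $N=M$ if $k=2$ or $d=2$, and $N=M+1$ otherwise. Let $Y=f(X)\in\mathcal N_B$. Then:

- **(a)** $\mathrm d_{TV}(f(X),g(X))\le C\|f(X)-g(X)\|_2^{1/N}$ for every polynomial map $g$.
- **(b)** $\mathrm d_{TV}(Y,Y+h)\le C|h|^{1/N}$ for all $h\in\mathbb R^k$. That is, the density of $Y$ lies in $B^{1/N}_{1,\infty}$.
- **(c)** $\mathrm d_{TV}(Y,Z)\le C\,\mathrm d_r(Y,Z)^{1/(rN+1)}$ for all $Z\in\mathcal N_B$ and $r\ge1$.

The constants depend only on $k,d,B,r$. The same estimates hold on Wiener space under (G), with constants depending on $k,d,a,b,r$.

**Theorem 2.** Put $N_0=M$ if $k\ge2$, and $N_0=d$ if $k=1$. Already for Gaussian polynomials satisfying (G) with suitable fixed $a,b$, the exponents in (a) and (b) cannot exceed $1/N_0$, and the exponent in (c) cannot exceed $1/(rN_0+1)$.

The optimal exponents are therefore as follows.

| | Besov and $L^2$ | Kantorovich–Rubinstein |
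|---|---|---|
| $k=1$ | $1/d$ (known) | $1/(d+1)$ (optimality is new) |
| $k=2$ | $1/(2d-2)$ | $1/(2d-1)$ |
| $d=2,\ k\ge2$ | $1/k$ | $1/(k+1)$ |
| $k,d\ge3$ | in $[\frac1{M+1},\frac1M]$ | in $[\frac1{M+2},\frac1{M+1}]$ |

I do not close the gap in the last row. However, whether its lower endpoints are optimal is a purely algebraic question. Write points of $\mathbb R^k$ as $(t,y)\in\mathbb R\times\mathbb R^{k-1}$.

**Theorem 3.** Let $k,d\ge2$. Suppose some polynomial map $f:\mathbb R^k\to\mathbb R^k$ has $\det Df=t^M$ and is an immersion of $\{t=0\}$ at some point. Then (a)–(c) are optimal with $N=M+1$. If no such map exists, they hold with some $N<M+1$.

**Idea of the proof.** Integration by parts gives the exponent $1/M$ unless the Jacobian is close to $t^M$ in suitable affine coordinates. In that case the loss comes from a single component of the vector field used, the one normal to $\{t=0\}$. We show that this component is then forced to be small. The removal of the dimension, by localization with moment constraints, follows [KZ2]. The constants come from compactness and are not explicit.

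## 2. Obstructions: proof of Theorem 2

Write $Y=(Y_1,Y')$ and $\omega(h)=\sup_{|u|\le h}\mathrm d_{TV}(Y,Y+ue_1)$. Let $\psi$ be a continuous function on an open set $V\subset\mathbb R^{k-1}$. Testing the laws on the set $\{z'\in V,\ z_1<\psi(z')+h/2\}$ gives
$$\omega(h)\ge\mathbb P\bigl(Y'\in V,\ |Y_1-\psi(Y')|<h/2\bigr).\tag{1}$$

### The example

For $k\ge2$ let $Y=f(t,y)$, where $(t,y)$ is standard Gaussian and
$$f=\bigl(t^d,\ \ t-t^{d-1}y_1,\ \ y_1-t^{d-1}y_2,\ \dots,\ y_{k-2}-t^{d-1}y_{k-1}\bigr).$$
For $k=2$ only the first two components are present. We have $\det Df=\pm d\,t^M$, so (G) holds for some $a,b$.

Put
$$G(t,z')=t-\sum_{j=1}^{k-1}t^{(j-1)(d-1)}z_{j+1}.$$
With $f'=(f_2,\dots,f_k)$, the sum telescopes:
$$G(t,f')=t^{(k-1)(d-1)}y_{k-1}.$$
Since $G(0,0)=0$ and $\partial_tG(0,0)=1$, there is a smooth function $T$ near $0$ with $T(0)=0$ and $G(T(z'),z')=0$. On a small fixed cube around the origin, the mean value theorem gives
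$$|t-T(f')|\le2|t|^{(k-1)(d-1)}\le 2|t|.$$
Hence $|f_1-T(f')^d|\le C|t|^M$ there, and (1) gives $\omega(h)\ge ch^{1/M}$ for small $h$.

For $k=1$, the variable $Y=t^d$ has $\omega(h)\ge ch^{1/d}$. This proves the claim for (b). Taking $g=f+ue_1$ proves it for (a). The next lemma proves it for (c).

**Lemma 4.** Suppose a Gaussian polynomial vector $Y$ has $\mathbb E\det\Gamma>0$ and $\omega(h)\ge ch^{1/N_0}$ for small $h$, where $N_0>1$. Then, for suitable $a,b$, no inequality $\mathrm d_{TV}\le C\mathrm d_r^\beta$ with $\beta>1/(rN_0+1)$ holds under (G).

*Proof.* Suppose it does. Decreasing $\beta$, we may assume that $\alpha_*=r\beta/(1-\beta)$ lies in $(1/N_0,1)$.

Let $\lambda_i=i$ for $1\le i\le r+1$. Let $\lambda_i'$ be the roots of $\prod_i(x-i)+\epsilon$, which are real for small $\epsilon\ne0$. The power sums of the two families agree up to order $r$ and differ at order $r+1$. Take new independent standard Gaussians $Z_i$ and put
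$$\xi=\sum\lambda_iZ_i^2,\qquad \xi'=\sum\lambda_i'Z_i^2.$$
The $j$-th cumulant of $\xi$ is $2^{j-1}(j-1)!\sum\lambda_i^j$. So the difference $\sigma$ of the two laws is nonzero and has vanishing moments of orders $0,\dots,r$. Consequently $\sigma=\chi^{(r)}$, where $\chi$ decays exponentially and $\int\chi=0$.

The vectors $Y+h\xi e_1$ and $Y+h\xi'e_1$, for $0<h\le1$, satisfy (G) uniformly, because their Malliavin matrices dominate that of $Y$. Let $\mu$ be the law of $Y$. For a measure on $\mathbb R$, a subscript $h$ denotes its image under $u\mapsto hue_1$.

Assume $\omega(h)\le Ch^\alpha$ for all $h>0$, where $0\le\alpha<\alpha_*$. This is true for $\alpha=0$. Then
$$\mathrm d_r(Y+h\xi e_1,Y+h\xi'e_1)\le h^r\|\mu*\chi_h\|_{TV}\le h^r\int|\chi(u)|\,\omega(h|u|)\,du\le Ch^{r+\alpha}.$$
Thus $\|\mu*\sigma_h\|_{TV}\le Ch^{\alpha'}$ for $h\le1$, where $\alpha'=\beta(r+\alpha)\in(0,\alpha_*)$. The same bound is trivial for $h>1$.

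We now use Calderón's reproducing formula. Choose an even Schwartz function $\psi$ whose Fourier transform is compactly supported in $\{\hat\sigma\ne0\}$ and satisfies $\int_0^\infty\hat\psi(u)^2\,du/u=1$. Then $\psi$ is the convolution of $\sigma$ with a Schwartz function, so $\|\mu*\psi_u\|_{TV}\le Cu^{\alpha'}$. Moreover,
$$\mu*(\delta_0-\delta_{he_1})=\int_0^\infty\mu*\psi_u*\psi_u*(\delta_0-\delta_{he_1})\,\frac{du}u.$$
Indeed, the integrand has norm at most $Cu^{\alpha'}\min(1,|h|/u)$, so the integral converges absolutely, and the two sides have the same Fourier transform. Integrating this bound gives $\omega(h)\le Ch^{\alpha'}$.

The iterates of $\alpha\mapsto\beta(r+\alpha)$ increase to $\alpha_*>1/N_0$. After finitely many steps we contradict the lower bound on $\omega$. ∎

## 3. Rigidity

From now on $k\ge2$, so $M\ge2$. For a polynomial map $f:\mathbb R^k\to\mathbb R^k$, let $J_f=\det Df$, and let $\nu_f$ be the first row of $\operatorname{adj}Df$. The entries of $\nu_f$ are the signed maximal minors of $\partial_yf$.

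For $\delta,\eta\in(0,1]$, call $f$ *$(\delta,\eta)$-flat* if $\|f\|\le1$ and
$$J_f=\kappa\Bigl(t^M+\sum_{j=1}^Ma_j(y)t^{M-j}\Bigr),\qquad|\kappa|\ge\delta,\quad\|a_j\|\le\eta^j.$$
Note that $\deg a_j\le j$. For $\gamma\in[0,1]$ consider the following property of the pair $(k,d)$.

> **R($\gamma$).** There is $A$ such that every $(\delta,\eta)$-flat map satisfies $\|\nu_f(0,\cdot)\|\le A\delta^{-A}\eta^\gamma$.

Property R(0) is trivial.

**Proposition 5.** If $d=2$ or $k=2$, then R(1) holds.

It suffices to show that the supremum of $\|\nu_f(0,\cdot)\|/\eta$ is finite for each fixed $\delta$. Indeed, by the Tarski–Seidenberg theorem this supremum is then a monotone semialgebraic function of $\delta$, so it grows at most polynomially in $1/\delta$ [BCR].

Suppose therefore that $\delta$ is fixed and that, along a sequence of flat maps, $L=\|\nu_f(0,\cdot)\|$ satisfies $L/\eta\to\infty$. Since $L$ is bounded, $\eta\to0$. We omit the sequence index and pass to subsequences freely.

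### 3.1. Quadratic maps

We use the midpoint identity behind Wang's theorem on quadratic maps with constant Jacobian [W]:
$$f(x)-f(x')=Df\Bigl(\frac{x+x'}2\Bigr)(x-x'),\qquad x,x'\in\mathbb C^k.\tag{2}$$

Choose $y_0\in[-1,1]^{k-1}$ and a unit vector $\theta$ with $\lambda:=\nu_f(0,y_0)\theta\ge cL$. The vector field $v=(\operatorname{adj}Df)\theta$ satisfies $Df\,v=J_f\theta$. In the coordinates $(\tau,y)$, where $t=\lambda\tau$, it becomes
$$\bigl(\lambda^{-1}\nu_f(\lambda\tau,y)\theta,\ v^y(\lambda\tau,y)\bigr).$$
This field has bounded coefficients, and its first component equals $1$ at $(0,y_0)$. Its complex integral curve $(\tau(s),y(s))$ from that point is therefore holomorphic and uniformly bounded on a fixed disc. We may assume that $\tau\to\tau_\infty$ locally uniformly, with $\tau_\infty(s)=s+O(s^2)$.

Since $\eta/\lambda\to0$,
$$\hat J(\tau,y):=\frac{J_f(\lambda\tau,y)}{\kappa\lambda^M}\longrightarrow\tau^M.$$
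With $x(s)=(\lambda\tau(s),y(s))$ we have
$$f(x(s))=f(x(0))+\kappa\lambda^MH(s)\theta,\qquad H(s)=\int_0^s\hat J(\tau(u),y(u))\,du.$$
The functions $H$ converge to $H_\infty(s)=\int_0^s\tau_\infty^M$. Near $0$ we can write $H_\infty=\phi^{M+1}/(M+1)$ with $\phi(s)=s+O(s^2)$.

Let $\zeta=e^{2\pi i/(M+1)}$. Since $M\ge2$, we have $\zeta\ne\pm1$. Fix a small $s_1\ne0$ and put $s_2=\phi^{-1}(\zeta\phi(s_1))$. Then
$$H_\infty(s_1)=H_\infty(s_2),\qquad\tau_\infty(s_1)\pm\tau_\infty(s_2)\ne0.$$
By Hurwitz's theorem there are $s_2'\to s_2$ with $H(s_2')=H(s_1)$. Eventually $x(s_1)$ and $x(s_2')$ are distinct points with the same image under $f$. By (2), $J_f$ vanishes at their midpoint. But the corresponding value of $\hat J$ tends to $2^{-M}(\tau_\infty(s_1)+\tau_\infty(s_2))^M\ne0$, a contradiction. ∎

### 3.2. Planar maps

Now $k=2$ and $M=2d-2$. Call $f$ *normalized* if
$$f_1=t^d+\sum p_{ij}t^iy^j,\qquad f_2=t^{d-1}y+\sum q_{ij}t^iy^j,$$
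where both sums run over $1\le i+j\le d$ with $(i,j)\ne(d,0),(d-1,1)$.

**Lemma 6.** If $f$ is normalized and $J_f=d\,t^M$, then all $p_{ij}$ vanish, and $q_{ij}=0$ for $j\ge1$.

*Proof.* We use weighted leading forms, a standard tool in the plane Jacobian problem. Suppose that some $p_{ij}$ with $j\ge1$, or some $q_{ij}$ with $j\ge2$, is nonzero. Let $w$ be the least of the corresponding numbers $(d-i)/j$ for $p_{ij}$ and $(d-1-i)/(j-1)$ for $q_{ij}$. Then $w\ge1$.

Give $t$ weight $1$ and $y$ weight $w$. For $t>0$ and $z=yt^{-w}$, the leading forms of $f_1$ and $f_2$ are
$$t^dp(z)\quad\text{and}\quad t^{d-1+w}q(z),$$
where $p,q$ are polynomials with $p(0)=1$, $q(0)=0$, $q'(0)=1$. Put $m=\deg p$ and $l=\deg q$. The choice of $w$ gives $m+l\ge2$. Since $f_1$ is a polynomial, $mw\le d$.

The part of weight $M$ of the Jacobian identity reads
$$d\,pq'-(d-1+w)p'q=d.$$
The coefficient of $z^{m+l-1}$ must vanish, so $dl=(d-1+w)m$. Hence $m\ge1$ and
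$$0\le l-m=\frac{m(w-1)}d<1.$$
Therefore $l=m$, $w=1$, and $pq'-p'q=1$.

Subtract a multiple of $q$ from $p$ to get a nonzero polynomial of degree $m'<m$. The Wronskian is unchanged and has degree exactly $m+m'-1$. Thus $m=1$. This means that $f_1$ contains the monomial $t^{d-1}y$, contrary to the normalization.

It follows that $f_1=f_1(t)$ and $f_2=u(t)y+u_0(t)$. The identity $f_1'u=d\,t^{2d-2}$ forces $f_1=t^d$ and $u=t^{d-1}$. ∎

We return to the sequence of flat maps. The coefficient vectors of $t^d$ and $t^{d-1}y$ in $f$ have determinant $\kappa/d$. So we can normalize $f$ by subtracting $f(0)$ and applying a linear map that is bounded and has bounded inverse. The coefficients stay bounded, and $L$ is comparable to the largest of the $|p_{0j}|$ and $|q_{0j}|$.

For $R\ge\lambda>0$ put
$$f^{R,\lambda}=\bigl(R^{-d}f_1(Rt,Ry/\lambda),\ \lambda R^{-d}f_2(Rt,Ry/\lambda)\bigr).$$
This map is normalized, with coefficients
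$$\tilde p_{ij}=p_{ij}R^{i+j-d}\lambda^{-j},\qquad\tilde q_{ij}=q_{ij}R^{i+j-d}\lambda^{1-j}.$$
Its Jacobian is $R^{-M}J_f(Rt,Ry/\lambda)$. Because $\deg a_j\le j$ and $R\ge\lambda$, the coefficient of $t^{M-j}$ in this Jacobian has norm at most $d(\eta/\lambda)^j$. Applying Lemma 6 to limit points gives:

> $(*)$ If $\eta/\lambda\to0$ and $f^{R,\lambda}$ stays bounded, then all $\tilde p_{ij}$, and all $\tilde q_{ij}$ with $j\ge1$, tend to $0$.

First consider the coefficients with $i+j=d$. These have $j\ge2$ and are unaffected by $R$. Let $\lambda_*$ be the largest of the corresponding numbers $|p_{ij}|^{1/j}$ and $|q_{ij}|^{1/(j-1)}$. We claim that $\lambda_*=O(\eta)$. Otherwise take $\lambda=\lambda_*$, and take $R$ so large that all rescaled coefficients of lower degree have modulus at most $1$. One rescaled coefficient with $j\ge 2$ then has modulus $1$, which contradicts $(*)$.

Now take $\lambda=\sqrt{\eta L}$. Then $\lambda\to0$, $\eta/\lambda\to0$, and eventually $\lambda\ge\lambda_*$. Let $R\ge\lambda$ be the least number for which all $|\tilde p_{ij}|,|\tilde q_{ij}|\le1$.

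If $R>\lambda$, some rescaled coefficient of degree below $d$ has modulus $1$. By $(*)$ it is eventually one of the $\tilde q_{i0}$ with $1\le i\le d-1$. Thus either $R=\lambda$ or $R^{d-i}=\lambda|q_{i0}|$. In both cases, eventually,
$$R\le1,\qquad R^{d-1}\le C\lambda.$$
For $j\ge1$ this gives
$$|p_{0j}|\le\lambda^jR^{d-j}\le\lambda,\qquad|q_{0j}|\le\lambda^{j-1}R^{d-j}\le C\lambda.$$
So $L\le C\sqrt{\eta L}$, which contradicts $L/\eta\to\infty$. Proposition 5 is proved. ∎

**Remark.** It matters that the components have a common degree bound. The map $(y+t^m,\ y^2+2yt^m)$ has Jacobian $2m\,t^{2m-1}$, of the largest degree that its component degrees $(m,m+1)$ allow. Yet it immerses $\{t=0\}$.

## 4. The estimate in $k$ variables

Call a bounded Borel set *simple* if it meets every line in at most $C(k,d)$ intervals. For a unit vector $e$ put
$$I_e(\psi)=\int_{e^\perp}\sup_s|\psi(z+se)|\,dz.$$
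Let $E$ be simple, let $K$ be convex, and let $\psi$ be a rational function of degree at most $C(k,d)$ that is bounded on $E$. On each line, $E\cap K$ splits into boundedly many intervals on which $\psi$ is monotone. Integrating by parts on these intervals gives, for smooth $\Phi$,
$$\Bigl|\int_{E\cap K}\psi\,\partial_e\Phi\Bigr|\le C\|\Phi\|_\infty\,I_e(\psi1_E).\tag{3}$$

A *pure power* is a polynomial $\pm\ell^M$ with $\ell$ affine and nonconstant.

**Lemma 7.** Let $U\subset\mathbb R^k$ be a ball, and let $J_0\ne0$ be a polynomial of degree at most $M$ that is not a pure power. There are a basis of unit vectors $e_1,\dots,e_k$ and a constant $C$ with the following property. For every $J$ of degree at most $M$ close enough to $J_0$, and every $\varepsilon\in(0,1]$, there is a simple set $E\subset U$ with
$$|U\setminus E|\le C\varepsilon,\qquad|J|\ge\varepsilon^M\text{ on }E,\qquad I_{e_i}(1_E/J)\le C\varepsilon^{1-M}\ \text{ for all }i.$$

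*Proof.* Let $m=\deg J_0$. Choose the basis so that the top homogeneous part of $J_0$ is nonzero at each $e_i$. Then $|\partial_{e_i}^mJ|\ge c$ on $U$ for $J$ near $J_0$. If $m\ge1$, the one-dimensional sublevel estimate gives
$$|U\cap\{|J|<u\}|\le Cu^{1/m}.\tag{4}$$
If $m<M$, the set $E=U\cap\{|J|\ge\varepsilon^{M-1}\}$ therefore works. This includes $m=0$, where $|J|\ge c$ on $U$.

Let $m=M$ and fix $i$. On the line $z+se_i$, with $z\in e_i^\perp$, write
$$J=\kappa\Bigl(\sigma^M+\sum_{j=2}^Ma_j(z)\sigma^{M-j}\Bigr),\qquad\sigma=s-\ell(z).$$
Here $\ell$ is affine, $|\kappa|\ge c$, and $\deg a_j\le j$. Since $J_0$ is not a pure power, there is a fixed $j$ with $\|a_j\|\ge c$ for all $J$ near $J_0$. Put $r_i=|a_j|^{1/j}$.

Let $\pi_i$ be the projection onto $e_i^\perp$. The Carbery–Wright inequality [CW] gives $|\{z\in\pi_iU:r_i\le u\}|\le Cu$. Since $M\ge2$,
$$\int_{\pi_iU}r_i^{-1/M}\le C.\tag{5}$$

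The complex roots in $\sigma$ have sum zero, and one of them has modulus at least $cr_i$. So two roots are at least $cr_i$ apart, and
$$|J|\ge c\,r_i\operatorname{dist}(\sigma,\text{roots})^{M-1}.$$
Hence the part of the line where $|J|<\varepsilon^{M-1}r_i^{1/M}$ has length at most $C\varepsilon r_i^{-1/M}$. Define
$$E=\bigl\{x\in U:\ |J(x)|\ge\varepsilon^M,\ \ |J(x)|\ge\varepsilon^{M-1}r_i(\pi_ix)^{1/M}\text{ for all }i\bigr\}.$$
This set is given by polynomial inequalities of bounded degree, so it is simple. The required bounds follow from (4) and (5). ∎

By a finite covering, Lemma 7 holds uniformly on any compact set of polynomials that contains neither $0$ nor a pure power, with the basis taken from a finite list.

**Proposition 8.** Assume R($\gamma$) and put $N=M+1-\gamma$. There is $A=A(k,d)$ with the following property. Let $f,g:\mathbb R^k\to\mathbb R^k$ be polynomial maps with $\|f\|\le1$ and $\|J_f\|\ge\delta$, where $0<\delta\le1$. Let $K$ be a convex subset of the unit ball $U$, and let $\varphi$ be smooth with $|\varphi|\le1$. Then
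$$\Bigl|\int_K\bigl(\varphi(f)-\varphi(g)\bigr)\Bigr|\le A\delta^{-A}\|f-g\|^{1/N}.$$

*Proof.* Here $c,C$ depend only on $k,d$, and $\lesssim$ hides a factor $C\delta^{-C}$. Put
$$h=\|f-g\|,\qquad \varepsilon=\Lambda h^{1/N},\qquad \Lambda=C_0/\delta,$$
where $C_0\ge1$ is a large constant. We may assume $0<\varepsilon\le1$, since otherwise the claim is trivial. For $s\in[0,1]$ let
$$f_s=f+s(g-f),\quad J_s=J_{f_s},\quad v_s=(\operatorname{adj}Df_s)(g-f),\quad\Phi_s=\varphi\circ f_s.$$

We will construct a simple set $E\subset U$, independent of $s$, with
$$|U\setminus E|\le C\varepsilon,\qquad|J_f|\ge c\delta\varepsilon^M\text{ on }E,\tag{6}$$
where $c,C$ do not depend on $C_0$. On $U$ we have $|J_s-J_f|\le Ch\le C\varepsilon^M/\Lambda$. So, for $C_0$ large, $|J_s|\ge|J_f|/2$ on $E$. On this set $\partial_s\Phi_s=J_s^{-1}v_s\cdot\nabla\Phi_s$. It therefore suffices to prove
$$\Bigl|\int_{E\cap K}J_s^{-1}v_s\cdot\nabla\Phi_s\Bigr|\lesssim\varepsilon.\tag{7}$$
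Note that $|v_s|\le C\varepsilon^N\le C\varepsilon^M$ on $U$.

The unit sphere of polynomials of degree at most $M$ is compact. So we may assume that $J_f/\|J_f\|$ lies in a small neighbourhood of a fixed polynomial $J_*$.

*Case 1: $J_*$ is not a pure power.* Take $E$ from Lemma 7, applied to $J_f/\|J_f\|$. Expand $v_s$ in the basis $e_i$ and apply (3). The integral in (7) is $\lesssim\varepsilon^M\varepsilon^{1-M}=\varepsilon$.

*Case 2: $J_*=\pm\ell^M$.* Take $\ell$ as the coordinate $t$, and then shift $t$ by an affine function of $y$ to remove the $t^{M-1}$ term. This affine change and its inverse are bounded. We work in the new coordinates, where $U$ is a bounded ellipsoid and
$$J_f=\kappa\Bigl(t^M+\sum_{j=2}^Ma_j(y)t^{M-j}\Bigr),\qquad|\kappa|\ge c\delta,\qquad\eta:=\max_j\|a_j\|^{1/j}\le1.$$
Put $\rho=\max(\eta,\varepsilon)$. A constant multiple of $f$ is $(c\delta,\rho)$-flat. The $t$-component of $v_s$ is $\nu_{f_s}(g-f)$, and $h\le\rho^\gamma$. So R($\gamma$) gives
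$$|v_s^t|\lesssim\varepsilon^N(\rho^\gamma+|t|),\qquad|v_s^y|\lesssim\varepsilon^N.\tag{8}$$

*The outer region.* Fix a constant $T\ge1$ so large that $|J_f|\ge|\kappa||t|^M/2$ on $E_1=U\cap\{|t|>T\rho\}$. Apply (3) in the coordinate directions and use (8). The $t$-direction contributes
$$\lesssim\varepsilon^N\rho^{\gamma-M}\le\varepsilon.$$
Each $y$-direction contributes
$$\lesssim\varepsilon^N\int_\rho^\infty t^{-M}dt\le\varepsilon^N\rho^{1-M}\le\varepsilon.$$
If $\eta\le\varepsilon$, then $E=E_1$ satisfies (6) and (7).

*The inner region.* Suppose $\eta>\varepsilon$, so that $\rho=\eta$. On $U\setminus E_1$ substitute $t=\eta\tau$. The resulting region lies in a fixed ball. The polynomial $\tilde J=J_f(\eta\tau,y)/(\kappa\eta^M)$ belongs to the compact set
$$\Bigl\{\tau^M+\sum_{j\ge2}\tilde a_j(y)\tau^{M-j}:\ \deg\tilde a_j\le j,\ \max_j\|\tilde a_j\|=1\Bigr\}.$$
This set contains no pure power, because a monic pure power without a $\tau^{M-1}$ term equals $\tau^M$.

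Apply Lemma 7 to $\tilde J$ with parameter $\varepsilon/\eta$, and let $E_2$ be the corresponding subset of $U\setminus E_1$. The discarded part has measure at most $\eta\cdot C\varepsilon/\eta$, and $|J_f|\ge|\kappa|\varepsilon^M$ on $E_2$. Thus $E=E_1\cup E_2$ satisfies (6).

In the coordinates $(\tau,y)$ the field $v_s$ becomes $(v_s^t/\eta,v_s^y)$. By (8), its size on the inner region is $\lesssim\varepsilon^N\eta^{\gamma-1}\le\varepsilon^M$. By (3), the contribution of $E_2$ to (7) is
$$\lesssim\eta\cdot\varepsilon^M\cdot\eta^{-M}(\varepsilon/\eta)^{1-M}=\varepsilon,$$
where the first factor $\eta$ comes from $dt=\eta\,d\tau$. ∎

## 5. Removing the dimension: proof of Theorem 1

We show that R($\gamma$) implies (a)–(c) with $N=M+1-\gamma$. Theorem 1 then follows from R(0) and Proposition 5. We use three known facts.

- **Perron's bound** (see [P], [KZ2]). If a polynomial map $f:\mathbb R^n\to\mathbb R^k$ has $\Omega_f:=df_1\wedge\dots\wedge df_k=0$, then $P\circ f=0$ for some $P\ne0$ of degree at most $d^{k-1}$.
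- **Density bounds** (see [LV, §5], [K3, §2]). An isotropic log-concave density on $\mathbb R^n$ satisfies $c\,1_{\{|x|\le c\}}\le\varrho(x)\le Ce^{-c|x|}$, with $c,C$ depending only on $n$.
- **Localization** ([FG]; see also [K3, §2]). Let $\psi,u_1,\dots,u_p$ be continuous on a compact convex set. Consider the log-concave probability measures on this set with $\int u_j\,d\mu\ge0$ for all $j$. If there are any, the maximum of $\int\psi\,d\mu$ among them is attained at a measure whose support has dimension at most $p$.

### Step 1: a good family of slices

*For every polynomial map $f:\mathbb R^n\to\mathbb R^k$ with $n\ge k$, there is a $k$-dimensional subspace $W$ such that the Jacobian of $f(z+\cdot)|_W$ has norm at least $c(n,k,d)\|\Omega_f\|$ for all $z\in W^\perp$ with $|z|\le1$.*

To see this, let $\Omega\ne0$ be any closed $k$-form with coefficients of degree at most $M$. Its top homogeneous part $\Omega'$, with coefficients of degree $m$, is closed. Cartan's formula for the Euler field $\mathcal E(x)=x$ gives
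$$d(\iota_{\mathcal E}\Omega')=(m+k)\Omega'\ne0.$$
Hence $\Omega'_x(x,w_2,\dots,w_k)\ne0$ for some $x,w_2,\dots,w_k$. Let $W$ be their span, with orthonormal coordinates.

The restriction of $\Omega$ to any translate of $W$ has the same nonzero top part $\Omega'|_W$. This gives a lower bound on its norm, which persists for nearby forms when $|z|\le1$. Compactness of the unit sphere of closed forms proves the claim.

### Step 2: part (a) in a fixed dimension

Let $X$ be isotropic in $\mathbb R^n$, with density $\varrho$. In this step constants may depend on $n$. Subtract $\mathbb Ef(X)$ from both $f$ and $g$.

By the density bounds, the $L^2$ norm and the coefficient norm are uniformly equivalent on polynomials of bounded degree. So (N) gives
$$\|f\|\le C,\qquad\|P\circ f\|\ge c\|P\|\quad\text{for }\deg P\le d^{k-1}.$$
These conditions define a compact set of maps, on which $\Omega_f\ne0$ by Perron's bound. Hence $n\ge k$ and $\|\Omega_f\|\ge c$.

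Write $\varrho=\int_0^C1_{K_u}\,du$, where $K_u=\{\varrho>u\}$. The set $K_u$ is convex and lies in the ball of radius $R_u=1+c^{-1}\log(C/u)$.

Replace $f$ by $f(R_u\,\cdot)/(C'R_u^d)$, and $g$ likewise. The new form $\Omega_f$ has norm at least $cR_u^{-kd}$. For $C'$ large, the restrictions of the new $f$ to the slices of Step 1 have norm at most $1$. Proposition 8 on each slice and Fubini's theorem give, for the original maps,
$$\Bigl|\int_{K_u}\bigl(\varphi(f)-\varphi(g)\bigr)\Bigr|\le CR_u^{C}\|f-g\|^{1/N}.$$
Since $\int_0^CR_u^C\,du<\infty$, part (a) follows with a constant depending on $n$.

### Step 3: localization

Let $\mu$ be the law of an arbitrary log-concave $X$. By restricting to large balls and replacing $B$ by $2B$, we may assume that $\mu$ has compact support. Fix $\varphi$. Maximize $\int(\varphi(f)-\varphi(g))\,d\mu'$ over log-concave probability measures $\mu'$ on this support, subject to
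$$\int f^\alpha d\mu'=\int f^\alpha d\mu\quad(|\alpha|\le2d^{k-1}),\qquad\int|f-g|^2d\mu'\le\int|f-g|^2d\mu.$$
These constraints amount to $p=p(k,d)$ inequalities. They are satisfied by $\mu$, and they preserve (N).

Some maximizer has support of dimension at most $p$. It is not a point mass, by (N). In suitable affine coordinates on the affine hull of its support, it has an isotropic log-concave density. Step 2 now proves (a) with a constant depending only on $k,d,B$.

### Step 4: parts (b) and (c)

Part (b) is (a) with $g=f+h$. For (c), convolve both laws with a smooth probability kernel at scale $u\in(0,1]$. Part (b) gives
$$\mathrm d_{TV}(Y,Z)\le Cu^{1/N}+Cu^{-r}\mathrm d_r(Y,Z).$$
Take $u=(\mathrm d_r(Y,Z)/2)^{N/(rN+1)}$.

### Step 5: Wiener space

We check that (G) implies (N). Assume $\mathbb EY=0$. The upper bound in (N) follows from hypercontractivity.

For the lower bound, the Paley–Zygmund inequality gives $\mathbb P(\det\Gamma\ge a/2)\ge c$. Also $\mathbb E\operatorname{tr}\Gamma\le kdb$. Hence $\Gamma\ge cI$ on an event $S$ of probability at least $c$. For $\deg P\le d^{k-1}$,
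$$\|\partial_iP(Y)\|_2\le C\|1_S\,\partial_iP(Y)\|_2\le C\|\nabla(P(Y))\|_2\le C\|P(Y)\|_2.$$
The first inequality follows from Carbery–Wright. The second is the chain rule for the Malliavin gradient $\nabla$. The third follows from the chaos expansion.

Iterating gives $\|\partial^\alpha P(Y)\|_2\le C\|P(Y)\|_2$ for all $\alpha$. Now take expectations in Taylor's formula
$$\partial^\alpha P(0)=\sum_{\alpha'}\partial^{\alpha+\alpha'}P(Y)\,\frac{(-Y)^{\alpha'}}{\alpha'!}$$
and apply Cauchy–Schwarz. This yields $\|P\|\le C\|P(Y)\|_2$, so (N) holds.

Finally, approximate the vectors in $L^2$ by polynomials in finitely many Gaussian variables. All moments converge, so (N) eventually holds with $2B$. The right-hand sides of (a)–(c) converge, and $\mathrm d_{TV}$ is lower semicontinuous. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Suppose that $J_f=t^M$ and that $\partial_yf$ has rank $k-1$ at $(0,y_0)$. Reorder the components so that $\partial_yf'$ is invertible there, where $f'=(f_2,\dots,f_k)$. Then $(t,f')$ are local coordinates, and in these coordinates
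$$\partial_tf_1=\pm\frac{t^M}{\det\partial_yf'}.$$
So $|f_1-\psi(f')|\le C|t|^{M+1}$ near $(0,y_0)$, for some smooth $\psi$. By (1), the image of the standard Gaussian under $f$ has $\omega(h)\ge ch^{1/(M+1)}$. Together with Lemma 4, this shows that $N=M+1$ is optimal in (a)–(c).

Suppose now that no such map exists. Let $\kappa(f)$ be the coefficient of $t^M$ in $J_f$. On the compact set $\{\|f\|\le1\}$, the function $|\kappa(f)|\,\|\nu_f(0,\cdot)\|$ vanishes wherever $\|J_f-\kappa(f)t^M\|$ does. Both functions are continuous and semialgebraic. The Łojasiewicz inequality [BCR] therefore gives $\gamma\in(0,1]$ with
$$|\kappa(f)|\,\|\nu_f(0,\cdot)\|\le C\|J_f-\kappa(f)t^M\|^\gamma.$$
For a $(\delta,\eta)$-flat map the right-hand side is at most $C\eta^\gamma$. Hence R($\gamma$) holds, and §5 gives (a)–(c) with $N=M+1-\gamma$. ∎

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998, Chapter 2.

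[BKZ] V. Bogachev, E. Kosov, G. Zelenov, Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy–Landau–Littlewood inequality, *Trans. Amer. Math. Soc.* 370 (2018), 4401–4432.

[CW] A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001), 233–248.

[FG] M. Fradelizi, O. Guédon, A generalized localization theorem and geometric inequalities for convex bodies, *Adv. Math.* 204 (2006), 509–529.

[K1] E. Kosov, Fractional smoothness of images of logarithmically concave measures under polynomials, *J. Math. Anal. Appl.* 462 (2018), 390–406.

[K2] E. Kosov, Total variation distance estimates via $L^2$-norm for polynomials in log-concave random vectors, *IMRN* 2021, 16492–16508.

[K3] E. Kosov, Oscillatory integrals with polynomial phase and regularity of distributions, arXiv:2511.02679.

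[KZ1] E. Kosov, A. Zhukova, Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces, arXiv:2607.25645.

[KZ2] E. Kosov, A. Zhukova, Nondegeneracy and regularity of polynomial pushforwards, arXiv:2608.01516.

[LV] L. Lovász, S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.

[NNP] I. Nourdin, D. Nualart, G. Poly, Absolute continuity and convergence of densities for random vectors on Wiener chaos, *Electron. J. Probab.* 18 (2013), no. 22.

[NP] I. Nourdin, G. Poly, Convergence in total variation on Wiener chaos, *Stochastic Process. Appl.* 123 (2013), 651–674.

[P] A. Płoski, Algebraic dependence of polynomials after O. Perron and some applications, in *Computational Commutative and Non-Commutative Algebraic Geometry*, IOS Press, 2005, 167–173.

[W] S. S.-S. Wang, A Jacobian criterion for separability, *J. Algebra* 65 (1980), 453–494.
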